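\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\tW}{\widetilde W}

\begin{document}
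\title[Restriction to epimorphic subgroups]{Restriction to epimorphic subgroups for reductive groups over a two-dimensional local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-Archimedean local field and $K=F((t))$. Braverman and Kazhdan constructed representations of $\PGL(2,K)$ which are irreducible on the Borel subgroup, and conjectured that, apart from characters, there are no others. We prove that, for any connected reductive $F$-group $G$, \emph{every} irreducible representation of $G(K)$ is irreducible on every parabolic subgroup and is determined by its restriction. We deduce that the conjecture is false.

We then find all algebraic subgroups $H$ with these two properties, for $G$ split semisimple in characteristic zero or split simple in very good characteristic. For simply connected $G$ they are exactly the epimorphic subgroups. The main step is to construct complete very free rational curves on $G/H$.
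\end{abstract}
\maketitle

\section{Introduction}

\subsection{The setup}
Throughout, $F$ is a non-Archimedean local field of any residue characteristic, $K=F((t))$, $O=F[[t]]$, and $G$ is a connected reductive $F$-group with Lie algebra $\fg$. A representation of $G(K)$ is an object of the category $\Rep(G(K))$ of smooth representations on countably presented pro-vector spaces; see \cite{GK} and \cite[Section~7]{BK}. Unless stated otherwise, a subgroup $H\subset G$ is closed, smooth and defined over $K$. We recall in Section~\ref{defs} what $H(K)$-subrepresentations and $H(K)$-morphisms are.

\begin{definition}
The subgroup $H$ \emph{controls} $G$ if every $H(K)$-subrepresentation of every representation of $G(K)$ is a $G(K)$-subrepresentation.
\end{definition}

In that case irreducible representations of $G(K)$ stay irreducible on $H(K)$, and restriction to $H(K)$ is fully faithful (Lemma~\ref{formal}).

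\subsection{Earlier results}
Let $G=\PGL(2)$, with $F$ of odd residue characteristic. Let $P$ be the upper triangular subgroup and $G'(O)$ the normalizer of the standard Iwahori subgroup. Braverman and Kazhdan \cite{BK} call a representation of $G(K)$ \emph{special} if it is not one-dimensional and is irreducible on $P(K)$. They define special representations $\pi$ of $G(O)$ and $G'(O)$ in the same way, using $P(O)$. Their main theorem \cite[Theorem~1.8]{BK} says that, for special $\pi$, the induced representation $\Pi(\pi)$ of $G(K)$ is special. Irreducibility on $G(K)$ had been proved earlier for $\SL(2)$ in depth zero \cite{GK2}. The $\Gamma$-functions of the representations $\pi$ are computed in \cite{FK}.

Three problems are left open in \cite[Sections~1 and~20]{BK}. It is conjectured there that every special representation of $G(K)$ is $\Pi(\pi)$ for a special $\pi$. It is expected that the restrictions $\Pi(\pi)|_{P(K)}$ at least distinguish the depth of $\pi$. Finally, it is asked what happens for $\PGL(n)$, with $P$ the stabilizer of a line.

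\subsection{What is done in this paper?}
We extend the restriction statement in \cite[Theorem~1.8]{BK} to all irreducible representations of all reductive groups. We then determine which subgroups can replace $P$.

\subsection{Parabolic subgroups}
\begin{theorem}\label{A}
Every parabolic $F$-subgroup of a connected reductive $F$-group $G$ controls $G$.
\end{theorem}

Thus, in contrast with the theory over $F$, irreducibility on $P(K)$ has nothing to do with cuspidality.

\begin{corollary}\label{cor}
\begin{enumerate}
\item A representation of $\PGL(n,K)$ is special if and only if it is irreducible and not one-dimensional.
\end{enumerate}
Now let $G=\PGL(2)$, with $F$ of odd residue characteristic.
\begin{enumerate}
\setcounter{enumi}{1}
\item For special $\pi$ and $\pi'$, the restrictions of $\Pi(\pi)$ and $\Pi(\pi')$ to $P(K)$ are isomorphic if and only if $\pi$ and $\pi'$ are isomorphic representations of the same group.
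\item There are special representations of $G(K)$ which are not isomorphic to $\Pi(\pi)$ for any special $\pi$. So the conjecture of \cite{BK} is false.
\end{enumerate}
\end{corollary}

\subsection{Arbitrary subgroups}
A subgroup $H$ is \emph{epimorphic} if every regular function on $G/H$ is constant \cite{BB}. Equivalently, every $H$-fixed vector in an algebraic $G$-module is $G$-fixed. This property is unaffected by extending the ground field or by replacing $H$ with its identity component. We impose the following hypothesis.
\begin{itemize}
\item[$(*)$] $G$ is split semisimple, and either the ground field has characteristic zero or $\fg$ is an irreducible $G$-module.
\end{itemize}
The second alternative holds for simple groups in very good characteristic, so $(*)$ holds for $\PGL(2)$ in the setting of \cite{BK}. Let $G^{sc}$ be the simply connected cover of $G$, and let $G(K)^+$ be the image of $G^{sc}(K)$ in $G(K)$.

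\begin{theorem}\label{B}
Assume $(*)$. The following conditions on a subgroup $H$ are equivalent.
\begin{enumerate}
\item The restrictions to $H(K)$ of the irreducible representations of $G(K)$ are irreducible and pairwise nonisomorphic.
\item $H$ controls $G$.
\item $H$ is epimorphic and $H(K)G(K)^+=G(K)$.
\end{enumerate}
If $H$ is not epimorphic, then some irreducible representation of $G(K)$ is reducible on $H(K)$. In particular, for simply connected $G$, all irreducible representations stay irreducible on $H(K)$ if and only if $H$ is epimorphic.
\end{theorem}

\begin{example}
Epimorphic subgroups can be very small. In characteristic zero, Bien and Borel \cite{BB} found one of dimension at most $3$ in every simple group. For $\SL(n)$, $n\geq3$, one can take the group generated by the matrices $\operatorname{diag}(x^{n-1},x^{n-3},\dots,x^{1-n})$ and $\exp(ye+y'e^2)$, where $e$ is the nilpotent Jordan block. Every irreducible representation of $\SL(n,K)$ is irreducible on this three-dimensional solvable group.
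\end{example}

\subsection{Rational curves}
Both theorems rest on one observation (Corollary~\ref{curve}). If $gH$ is joined to the base point of $G/H$ by a suitable complete rational curve, then $g$ preserves every $H(K)$-subrepresentation. For a parabolic subgroup the curves come from $\SL(2)$. In general they are supplied by the following result.

\begin{theorem}\label{C}
Let $k$ be an infinite field, let $G$ be a $k$-group satisfying $(*)$, and let $H\neq G$ be a smooth connected epimorphic $k$-subgroup. Then $H$ contains a nontrivial $k$-split torus, and there is a $k$-morphism $\phi:\PP^1\to G/H$ such that
\begin{enumerate}
\item the vector bundle $\phi^*T_{G/H}$ is ample;
\item for each $c\in\PP^1(k)$, the restriction of $\phi$ to $\PP^1\setminus\{c\}$ lifts to a $k$-morphism into $G$.
\end{enumerate}
\end{theorem}

\subsection{Remarks}
The closest precursor of Theorem~\ref{A} in \cite{BK} is Lemma~10.4 there, which says that the invariants of $\SL(2,K)$ and of its upper unipotent subgroup coincide. For mod $p$ representations of $\GL(2,F)$, results of a similar shape were proved by Pa\v sk\=unas \cite{Pa} by other methods.

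The relation between epimorphic subgroups and complete rational curves was studied by Bien, Borel and Koll\'ar \cite{BBK}, who obtained such curves under additional hypotheses on $H$. We know of no reference for Theorem~\ref{C}. Its proof combines a regluing argument, in the spirit of Grauert--M\"ulich \cite{GM} and Langton \cite{La}, with the smoothness argument of Drinfeld and Simpson \cite{DS}.

For the converse statements we need one family of irreducible representations. We use the principal series of Kapranov \cite{Ka}, and prove the required irreducibility with Jacquet modules and the descent argument of Moy and Prasad \cite{MP}.

\subsection{Organization of the paper}
Section~\ref{defs} fixes the formalism. Section~\ref{limit} proves the observation on rational curves, and Section~\ref{parabolic} proves Theorem~\ref{A}. Section~\ref{curves}, which is pure algebraic geometry, proves Theorem~\ref{C}. Section~\ref{epi} treats epimorphic subgroups. Section~\ref{ps} discusses the principal series and completes the proofs of Theorem~\ref{B} and Corollary~\ref{cor}. Section~\ref{quest} lists some questions.

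\section{Definitions and notation}\label{defs}

\subsection{Representations}
Fix an embedding of $G$ in a general linear group over $F$. A set $Y\subset G(K)$ is \emph{bounded} if the valuations of the entries of $g$ and $g^{-1}$, for $g\in Y$, are bounded below. Write $G(O)(r)$ for the $r$-th congruence subgroup.

We use \cite[Definitions~7.17 and~7.18]{BK} in the following concrete form. A representation has an underlying tower $V=(V_i)_{i\geq0}$ of vector spaces. For each bounded $Y$ and each $i$ there are linear maps
\[
\rho(g):V_j\longrightarrow V_i\qquad(g\in Y),
\]
defined for all large $j$ and compatible with the transition maps. The law $\rho(gh)=\rho(g)\rho(h)$ holds uniformly: given $i$, one value of $j$ works for all $g$ and $h$ in given bounded sets. We need two consequences of smoothness.
\begin{itemize}
\item[(S1)] For each $i$ there are $r$ and $j$ such that $\rho(g):V_j\to V_i$ is the transition map for all $g\in G(O)(r)$.
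\item[(S2)] Let $g\in G(K[s])$. Then $\{g(s):s\in F\}$ is bounded. For each $i$, all large $j$ and each $v\in V_j$, the function $s\mapsto\rho(g(s))v\in V_i$ is locally constant on $F$.
\end{itemize}

\subsection{Subrepresentations}
After reindexing, any subobject $U$ of the pro-vector space $V$ is given by compatible subspaces $U_i\subset V_i$. The transition maps of $U$ need not be surjective, so uniformity in $g$ matters in the next definition.

\begin{definition}
\begin{enumerate}
\item A bounded set $Y$ \emph{preserves} $U$ if for each $i$ there is $j$ such that $\rho(g)U_j\subset U_i$ for all $g\in Y$. An element $g$ preserves $U$ if $\{g\}$ does.
\item $U$ is an \emph{$H(K)$-subrepresentation} if every bounded subset of $H(K)$ preserves $U$.
\item A morphism of pro-vector spaces between two representations is an \emph{$H(K)$-morphism} if its graph is an $H(K)$-subrepresentation of the direct sum.
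\end{enumerate}
\end{definition}

Condition (1) says that the action map $Y\times U\to V/U$ is zero. When $H$ is defined over $F$, (2) and (3) describe exactly the subobjects and morphisms in $\Rep(H(K))$, because the points of a bounded piece of $H(K)$ surject onto its congruence quotients. The following is immediate from the uniform group law.

\begin{claim}\label{products}
The class of bounded sets preserving $U$ is closed under subsets, finite unions and finite products. If $H$ controls $G$, then so does every $G(K)$-conjugate of $H$.
\end{claim}

\begin{lemma}\label{formal}
Suppose that $H$ controls $G$. Then every irreducible representation of $G(K)$ is irreducible on $H(K)$, and every $H(K)$-morphism $f:V\to V'$ between representations of $G(K)$ is a $G(K)$-morphism.
\end{lemma}
\begin{proof}
The first assertion is the definition. The graph of $f$ is an $H(K)$-subrepresentation of $V\oplus V'$, hence a $G(K)$-subrepresentation. This is the second assertion.
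\end{proof}

\section{Passing to the limit along a rational curve}\label{limit}

\begin{lemma}\label{key}
Let $a\in G(K[z])$ with $a(0)=1$, and let $\gamma\in H(K[z,z^{-1}])$. Suppose that $b=a\gamma$ belongs to $G(K[z^{-1}])$. Then $b(\infty)$ preserves every $H(K)$-subrepresentation $U$ of every representation $V$ of $G(K)$.
\end{lemma}
\begin{proof}
Fix $i$, and choose $r$ as in (S1). The entries of $a(z)-1$ are polynomials without constant term, and elements of $F^*$ have $t$-adic valuation zero. So we can fix $n$ such that
\[
a(t^n/s)\in G(O)(r)\qquad\text{for all }s\in F^*.
\]
Put $g(s)=b(t^n/s)$. Then $g\in G(K[s])$ and $g(0)=b(\infty)$. The set $\{\gamma(t^n/s):s\in F^*\}$ is a bounded subset of $H(K)$, so it preserves $U$.

Hence, for a single large $j$ and all $s\in F^*$,
\[
\rho(g(s))=\rho\bigl(a(t^n/s)\bigr)\,\rho\bigl(\gamma(t^n/s)\bigr)=\rho\bigl(\gamma(t^n/s)\bigr)
\]
as maps $V_j\to V_i$, and these maps send $U_j$ into $U_i$. Let $u\in U_j$. By (S2), $\rho(g(0))u=\rho(g(s))u$ for all $s\neq0$ that are small enough in $F$. Therefore $\rho(g(0))U_j\subset U_i$.
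\end{proof}

\begin{corollary}\label{curve}
Let $\phi:\PP^1\to G/H$ be a $K$-morphism, and let $c\neq c'$ be points of $\PP^1(K)$. Suppose that $\phi$ lifts to $G$ over $\PP^1\setminus\{c\}$ and over $\PP^1\setminus\{c'\}$. If $\phi(c)=gH$ and $\phi(c')=g'H$ with $g,g'\in G(K)$, then $g^{-1}g'$ preserves every $H(K)$-subrepresentation.
\end{corollary}
\begin{proof}
Choose the coordinate $z$ so that $c=0$ and $c'=\infty$. Then $g^{-1}\phi$ has lifts $a\in G(K[z])$ and $b\in G(K[z^{-1}])$. After multiplying them on the right by elements of $H(K)$, we have $a(0)=1$ and $b(\infty)=g^{-1}g'$. Apply Lemma~\ref{key} with $\gamma=a^{-1}b$.
\end{proof}

\section{Parabolic subgroups}\label{parabolic}

\begin{proof}[Proof of Theorem~\ref{A}]
It suffices to treat a minimal parabolic $F$-subgroup $P$. Let $N$ be its unipotent radical, $S\subset P$ a maximal split torus, $\bar N$ the opposite unipotent radical, and $W$ the relative Weyl group. Let $U$ be a $P(K)$-subrepresentation of $V$.

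By \cite[Th\'eor\`eme~7.2]{BT}, $G$ contains a split reductive $F$-subgroup with maximal torus $S$ whose roots are the non-multipliable relative roots. So for each simple reflection of $W$ there is an $F$-homomorphism $\iota:\SL(2)\to G$ which maps the upper triangular matrices into $P$, and maps $w_1=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ to a representative of that reflection. Apply Lemma~\ref{key} to the image under $\iota$ of the identity
\[
\begin{pmatrix}1&0\\z&1\end{pmatrix}
\begin{pmatrix}z^{-1}&-1\\0&z\end{pmatrix}
=\begin{pmatrix}z^{-1}&-1\\1&0\end{pmatrix}.
\]
It shows that $\iota(w_1)$ preserves $U$. Since $w_1^4=1$, so does its inverse. Thus each $w\in W$ has a representative $n_w\in G(F)$ such that $n_w^{\pm1}$ preserve $U$. In particular $\bar N(O)$, which is conjugate to $N(O)$ by such a representative, preserves $U$.

By the Bruhat decomposition, the open subschemes $n_w\bar NP$ cover $G(F)$, and their images cover $(G/P)(F)$. Since $O$ is local with residue field $F$, it follows that
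\[
G(O)=\bigcup_{w\in W}n_w\bar N(O)P(O),
\]
and that $G(O)$ surjects onto $(G/P)(O)=(G/P)(K)$. The first fact shows that $G(O)$ preserves $U$. The second gives $G(K)=G(O)P(K)$.

Now let $Y\subset G(K)$ be bounded. Then $Y'=P(K)\cap G(O)Y$ is bounded and $Y\subset G(O)Y'$. By Claim~\ref{products}, $Y$ preserves $U$.
\end{proof}

\section{\texorpdfstring{Rational curves on $G/H$}{Rational curves on G/H}}\label{curves}

For a smooth affine group $H$, let $\Bun_H$ be the stack of $H$-torsors on $\PP^1$. It is smooth, so its connected components are irreducible. For an $H$-module $M$ and a torsor $\cP$, write $M_\cP$ for the associated vector bundle. For a character $\xi$ of $H$, the degree of $\xi_\cP$ is constant on each component.

\subsection{The splitting type of a general torsor}
In this subsection $k$ is algebraically closed and $H$ is a smooth connected affine $k$-group.

\begin{definition}
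For an $H$-module $M$ of dimension $n\geq1$, let $\Xi(M)$ be the set of characters of $H$ that have an eigenvector in $\bigwedge^jM$ for some $j$ with $1\leq j\leq n$. This set is finite and nonempty.
\end{definition}

\begin{lemma}\label{split}
There is a constant $d_0$, depending only on $H$ and $M$, with the following property. Let $\cB$ be a component of $\Bun_H$ on which $\deg\xi_\cP<-d_0$ for all $\xi\in\Xi(M)$. Then, for $\cP$ in a dense open substack of $\cB$, the bundle $M_\cP$ is a sum of line bundles of negative degree.
\end{lemma}
\begin{proof}
Let $H^u$ be the subgroup generated by the connected unipotent subgroups of $H$. It is normal, and $H/H^u$ is a torus. Connected unipotent groups are affine spaces, so $H^u$ is generated by the images of finitely many morphisms $u:\mathbb A^1\to H$ with $u(0)=1$. Fix such morphisms, and let $e$ bound the degrees of the entries of all the polynomial matrices $u(x)^{\pm1}$ acting on $M$. We show that $d_0=n^2e$ works.

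On a dense open substack $\cB^\circ\subset\cB$ the splitting type is constant:
\[
M_\cP\simeq\cO(a_1)\oplus\dots\oplus\cO(a_n),\qquad a_1\geq\dots\geq a_n.
\]
Let $j$ be the first index with $a_j>a_{j+1}+e$, or $j=n$ if there is none. Fix $\cP\in\cB^\circ(k)$, and let $M'\subset M_\cP$ be the sum of the first $j$ summands. We claim that
\begin{equation}\label{inv}
\textstyle\bigwedge^jM'\subset\bigl((\bigwedge^jM)^{H^u}\bigr)_\cP.
\end{equation}

Fix a point $p\in\PP^1$, a local coordinate $z$ at $p$, and a trivialization of $\cP$ on the formal disc. Let $m(z)\in(\bigwedge^jM)[[z]]$ generate $\bigwedge^jM'$ there, and let $u$ be one of the chosen morphisms. Regluing $\cP$ at $p$ by $u(c/z)$ gives a family of torsors $\cP_c$, $c\in\mathbb A^1$, with $\cP_0=\cP$. They are identified with $\cP$ away from $p$. The sections of $M_{\cP_c}$ on the formal disc are the $f\in M((z))$ for which $u(c/z)f$ is regular. Thus $M_{\cP_c}\subset M_\cP(ep)$.

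For all but finitely many $c$ we have $\cP_c\in\cB^\circ$. For such $c$, let $M''\subset M_{\cP_c}$ be the sum of the first $j$ summands. The composite
\[
M''\longrightarrow(M_\cP/M')(ep)\simeq\bigoplus_{i>j}\cO(a_i+e)
\]
is zero by the choice of $j$. So $M''$ and $M'$ coincide away from $p$. They have the same degree, so $m(z)$ also generates $\bigwedge^jM''$ at $p$. In particular $u(c/z)m(z)$ is regular.

Write $u(x)=\sum_lu_lx^l$ for the action on $\bigwedge^jM$. We have shown that $\sum_lc^lz^{-l}u_lm(z)$ is regular for infinitely many $c$. Hence each $z^{-l}u_lm(z)$ is regular, and $u_lm(0)=0$ for $l\geq1$. So $m(0)$ is fixed by the image of $u$. This proves \eqref{inv}.

The module $(\bigwedge^jM)^{H^u}$ is a direct sum of characters belonging to $\Xi(M)$. By \eqref{inv} there is a nonzero map $\bigwedge^jM'\to\xi_\cP$ for one of them. Since $a_i\geq a_1-ne$ for $i\leq j$, we obtain
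\[
j(a_1-ne)\leq a_1+\dots+a_j\leq\deg\xi_\cP<-n^2e.
\]
As $j\leq n$, this gives $a_1<0$.
\end{proof}

\subsection{The choice of a cocharacter}
Now let $k$, $G$ and $H$ be as in Theorem~\ref{C}. Put $\fh=\Lie H$ and $M=(\fg/\fh)^*\subset\fg^*$. Let $\Xi=\Xi(M)$, computed over an algebraic closure $\bar k$.

\begin{lemma}\label{cochar}
There is a $k$-cocharacter $\lambda$ of $H$ with $\langle\xi,\lambda\rangle<0$ for all $\xi\in\Xi$.
\end{lemma}
\begin{proof}
We first show that no relation $\xi_1+\dots+\xi_m=0$ holds with $m\geq1$ and $\xi_i\in\Xi$, repetitions being allowed. Suppose that one does, and choose eigenvectors $v_i\in\bigwedge^{j_i}M\subset\bigwedge^{j_i}\fg^*$ of weights $\xi_i$. The vector $v_1\otimes\dots\otimes v_m$ is fixed by $H$, hence by $G$. So the line through $v_1$ is $G$-stable.

The smallest subspace $M_1\subset\fg^*$ with $v_1\in\bigwedge^{j_1}M_1$ is then nonzero, $G$-stable and contained in $M$. Thus $\fh$ lies in a proper $G$-submodule of $\fg$. If $\fg$ is irreducible, this forces $H=1$. In characteristic zero it forces $H$ into a proper normal subgroup. In neither case is $H$ epimorphic, a contradiction.

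Choose a maximal torus $T_H$ of $H$ defined over $k$. Characters of $H$ are determined by their restrictions to $T_H$. So the convex hull of $\Xi$ in $X^*(T_H)\otimes\mathbb Q$ does not contain $0$, and some $\lambda'\in X_*(T_H)$ is negative on $\Xi$. The set $\Xi$ is Galois stable, so the sum $\lambda$ of the Galois conjugates of $\lambda'$ has the required property.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}
Since $\Xi$ is nonempty, the image of $\lambda$ is a nontrivial split torus. Choose $d>d_0$ divisible by the order of $\pi_1(G)$. Let $\cP_d$ be the $H$-torsor induced by $\lambda$ from the $\mathbb G_m$-torsor of $\cO(d)$, and let $\cB$ be the component of $\Bun_H$ over $\bar k$ containing it. On $\cB$ we have $\deg\xi_\cP=d\langle\xi,\lambda\rangle<-d_0$ for $\xi\in\Xi$. By Lemma~\ref{split}, $(\fg/\fh)_\cP$ is ample for $\cP$ in a dense open substack $\cB_1\subset\cB$.

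For $\cP\in\cB_1$ we have $H^1(\PP^1,(\fg/\fh)_\cP)=0$, so $H^1(\PP^1,\fh_\cP)\to H^1(\PP^1,\fg_\cP)$ is onto. Hence the map $\cB_1\to\Bun_G$ is smooth, and in particular open. By the choice of $d$, it lands in the component of the trivial torsor. The trivial torsor is an open point of this irreducible component, since $H^1(\PP^1,\cO)=0$. Therefore $\cP\times^HG$ is trivial for $\cP$ in a dense open substack $\cB_2\subset\cB_1$.

It remains to find such a torsor over $k$. Let $N\subset H$ be the unipotent subgroup contracted by $\lambda^{-1}$. It is smooth, connected and $k$-split, and $\mathfrak n=\Lie N$ is the sum of the negative weight spaces of $\lambda$ in $\fh$ \cite[Propositions~2.1.8 and~2.1.10]{CGP}. The other weight spaces give line bundles of nonnegative degree, so
\[
H^1(\PP^1,\fh_{\cP_d})=H^1(\PP^1,\mathfrak n_{\cP_d}).
\]

Identify $N$ with an affine space over $k$, with the identity at the origin. Let $Y$ be the affine space of maps $\mathbb G_m\to N$ whose coordinates are Laurent polynomials with exponents in $[-D,D]$. Multiplying the transition function of $\cP_d$ on $\mathbb G_m$ by these maps gives a morphism $Y\to\Bun_H$ sending the origin to $\cP_d$. For large $D$ its differential at the origin maps onto $H^1(\PP^1,\fh_{\cP_d})$, as one sees on \v Cech cocycles. So it is smooth there, and the preimage of $\cB_2$ is a nonempty open subset of $Y_{\bar k}$. Since $k$ is infinite, this subset contains a $k$-point. Let $\cP$ be the corresponding torsor.

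By construction $\cP$ is induced from a torsor under the split solvable group $\mathbb G_m\ltimes N$. It is therefore trivial on $\PP^1\setminus\{c\}\simeq\mathbb A^1_k$ for every $c\in\PP^1(k)$. The torsor $\cP\times^HG$ is trivial over $\bar k$, so it is pulled back from a $G$-torsor over $k$. Its fiber at $0$ has a $k$-point, so it is trivial over $k$.

A trivialization defines $\phi:\PP^1\to G/H$ such that $\cP$ is the pullback of $G\to G/H$. Then $\phi^*T_{G/H}=(\fg/\fh)_\cP$ is ample, and local sections of $\cP$ are local lifts of $\phi$. \qed

\section{Epimorphic subgroups}\label{epi}

In this section we return to $F$ and $K$, and assume $(*)$.

\begin{proposition}\label{plus}
Let $H$ be epimorphic, and let $U$ be an $H(K)$-subrepresentation of a representation $V$ of $G(K)$. Then every bounded subset of $G(K)^+$ preserves $U$.
\end{proposition}
\begin{proof}
We may assume that $H$ is connected and different from $G$.

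\emph{Step 1: a congruence subgroup preserves $U$.}
Take $\phi$ from Theorem~\ref{C} with $k=K$. By part (2) of that theorem, for each $c\in\PP^1(K)$ we can write $\phi(c)=g_cH$ with $g_c\in G(K)$. After translating $\phi$ we may take $g_0=1$. Corollary~\ref{curve}, applied to the pairs $(0,c)$ and $(c,0)$, shows that $g_c$ and $g_c^{-1}$ preserve $U$. Hence $U$ is an $H_c(K)$-subrepresentation, where $H_c=g_cHg_c^{-1}$.

The bundle $\phi^*T_{G/H}$ is the quotient of $\fg\otimes\cO$ by the subbundle whose fiber at $c$ is $\Lie H_c$. A linear form on $\fg\otimes K$ vanishing on all the $\Lie H_c$ gives a map from this ample bundle to $\cO$, so it is zero. Thus there are $c_1,\dots,c_m$ such that the product map
\[
H_{c_1}\times\dots\times H_{c_m}\longrightarrow G
\]
is submersive at the identity. By the implicit function theorem over the complete field $K$, the image of a bounded neighbourhood of the identity contains $G(O)(r)$ for some $r$. By Claim~\ref{products}, $G(O)(r)$ preserves $U$.

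\emph{Step 2: $H$ has a $K$-cocharacter $\lambda$ which is nontrivial in every simple factor of the adjoint group.}
If $G$ is simple, this is part of Theorem~\ref{C}. Otherwise the characteristic is zero. The image of $H$ in each simple factor is epimorphic, so it contains a nontrivial split torus, either by Theorem~\ref{C} or because it is the whole factor. In characteristic zero, a surjective homomorphism maps maximal split tori onto maximal split tori. So a general cocharacter of a maximal split torus of $H$ will do.

\emph{Step 3: $U$ is a subrepresentation for every root subgroup.}
Choose a $K$-split maximal torus $T$ of $G$ containing the image of $\lambda$. Let $N_\alpha$ be its root subgroups, and let $\Phi'$ be the set of roots with $\langle\alpha,\lambda\rangle\neq0$. For $\alpha\in\Phi'$, any bounded subset of $N_\alpha(K)$ lies in
\[
\lambda(t)^n\,G(O)(r)\,\lambda(t)^{-n}
\]
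for some $n\in\ZZ$, and so preserves $U$. The same holds for $-\alpha$. Hence the standard representative of the reflection $s_\alpha$ and its inverse preserve $U$.

The span of $\Phi'$ is stable under the reflections in roots of $\Phi'$, and also under the other reflections, which fix $\lambda$. By Step~2 it meets every simple factor, so it is the whole space. Given a root $\beta\notin\Phi'$, we can therefore find $\alpha\in\Phi'$ not orthogonal to $\beta$. Then $s_\alpha\beta\in\Phi'$. Conjugating by the representative of $s_\alpha$ shows that bounded subsets of $N_\beta(K)$ preserve $U$.

\emph{Step 4: conclusion.}
Let $B^{sc}\subset G^{sc}$ be a Borel subgroup over $K$ containing the preimage of $T$. This preimage is the product of the simple coroots. Write $x_\alpha$ for the standard parametrization of $N_\alpha$. Then
\[
\alpha^\vee(y)=n_\alpha(y)n_\alpha(-1),\qquad\text{where } n_\alpha(y)=x_\alpha(y)x_{-\alpha}(-y^{-1})x_\alpha(y).
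\]
So each bounded subset of $B^{sc}(K)$ lies in a finite product of bounded subsets of root subgroups. By Step~3, $U$ is a $B^{sc}(K)$-subrepresentation of the pullback of $V$ to $G^{sc}(K)$.

The group $B^{sc}$ is conjugate to a Borel subgroup defined over $F$. By Theorem~\ref{A}, $U$ is a $G^{sc}(K)$-subrepresentation. Finally, $G^{sc}\to G$ is a finite morphism, so preimages of bounded sets are bounded.
\end{proof}

\begin{claim}\label{finite}
The group $G(K)/G(K)^+$ is finite and abelian, and its characters are smooth representations of $G(K)$.
\end{claim}
\begin{proof}
Under $(*)$ the isogeny $G^{sc}\to G$ is separable: if $\fg$ is irreducible, this is because the image of the differential is a nonzero submodule. So its kernel is a product of groups $\mu_n$ with $n$ invertible in $F$. The quotient $G(K)/G(K)^+$ embeds in the corresponding product of the finite groups $K^*/(K^*)^n$.

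By Hensel's lemma $G(K)^+$ contains $G(O)(1)$. Its image in $G(K)/G(O)(1)$ is open, because $G^{sc}(F)\to G(F)$ is open and the affine Grassmannian of $G^{sc}$ is a component of that of $G$. This gives smoothness.
\end{proof}

\begin{corollary}\label{suff}
If $H$ is epimorphic and $H(K)G(K)^+=G(K)$, then $H$ controls $G$.
\end{corollary}
\begin{proof}
By Claim~\ref{finite}, a bounded subset of $G(K)$ is a finite union of sets $hY$ with $h\in H(K)$ and $Y\subset G(K)^+$ bounded. Apply Proposition~\ref{plus}.
\end{proof}

\section{Principal series and the converse}\label{ps}

In this section $G$ is split semisimple, $T$ is a split maximal $F$-torus, $\varpi$ is a uniformizer of $F$, and $q$ is the order of its residue field.

\subsection{Notation}
For $y$ in the apartment of $T$ and $r\geq0$, let $G_{y,r}\supset G_{y,r+}$ be the Moy--Prasad subgroups of $G(K)$ for the $t$-adic valuation. Let $C$ be the fundamental alcove and $\tW$ the extended affine Weyl group. For $x\in C$ put $I=G_{x,0}$ and $I^+=G_{x,0+}$, so that $I/I^+=T(F)$.

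For a smooth character $\chi$ of $T(F)$, let $\cI(\chi)$ be the representation of $G(K)$ induced from $\chi$ in the sense of \cite[Section~3]{GK}. It is the tower of spaces $E_l$ of locally constant sections of the line bundle attached to $\chi$, taken over closed finite unions of Schubert cells exhausting $G(K)/I$. The transition maps are restrictions and are surjective. For any given parahoric subgroup containing $I$, we may take these unions to be stable under it.

We use three facts from \cite[Propositions~2.5 and~3.5, Lemma~2.7]{GK}; see also \cite[Section~7]{BK}.
\begin{itemize}
\item This induction is right adjoint to restriction to $I$.
\item Representations of a parahoric subgroup on pro-vector spaces are the pro-objects in the category of smooth representations of its finite-dimensional quotients.
\item Coinvariants under the groups $G_{y,r+}$ are exact and are computed term by term.
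\end{itemize}

\begin{claim}\label{orbits}
Let $y\in\bar C$ and $L_y=G_{y,0}/G_{y,0+}$. The $L_y$-module $(E_l)_{G_{y,0+}}$ has a finite filtration indexed by the $G_{y,0}$-orbits in the support of $E_l$. Its graded pieces are principal series of the split $F$-group $L_y$.
\end{claim}
\begin{proof}
Filter $E_l$ by orbits. The orbit of $wI$, $w\in\tW$, gives the representation compactly induced from a character of $G_{y,0}\cap wIw^{-1}$. This group maps onto a Borel subgroup of $L_y$. Taking coinvariants integrates along the $G_{y,0+}$-orbits, and leaves the representation induced from a character of that Borel subgroup.
\end{proof}

For $y=x\in C$, the cell of $w$ contributes one character of $T(F)$, namely
\[
\chi_w=\bar w\chi\cdot|\sigma(w)|_F,\qquad\sigma(w)=-\sum_{\alpha>0}\lfloor\alpha(wx)\rfloor\,\alpha .
\]
Here $\bar w$ is the linear part of $w$, and $\sigma(w)$ is the sum of the weights of $T$ on the cell.

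\subsection{Irreducibility}
\begin{lemma}\label{depth}
Every nonzero quotient $X$ of $\cI(\chi)$ satisfies $X_{I^+}\neq0$.
\end{lemma}
\begin{proof}
Consider the pairs $(y,r)$ with $y\in\bar C$ and $X_{G_{y,r+}}\neq0$. They exist by (S1). They form a closed set, because $G_{y',r'+}\supset G_{y,r+}$ whenever $(y',r')$ is close to $(y,r)$. Choose such a pair with $r$ minimal. Conjugating by $\tW$, we see that $X_{G_{y',r'+}}=0$ for every $y'$ in the apartment and every $r'$ with $0\leq r'<r$.

As a representation of $G_{y,0}$, $X$ is a tower of quotients $X_i$ of the spaces $E_l$, with surjective transition maps. So coinvariants of $X$ vanish if and only if those of all the $X_i$ do. Fix $i$ with $(X_i)_{G_{y,r+}}\neq0$.

Suppose that $r>0$. Then $R=G_{y,r}/G_{y,r+}$ is a vector group over $F$, so $X_i$ has a nonzero functional transforming under $G_{y,r}$ by a character $\xi$ of $R$. Pull it back to $E_l$. By the localization principle \cite[Theorems~6.9 and~6.15]{BZ}, $\xi$ is trivial on $G_{y,r}\cap gI^+g^{-1}$ for some $g\in G(K)$. After conjugating $\xi$ by $G_{y,0}$, we may assume that $g$ represents an element of $\tW$. Then $gI^+g^{-1}=G_{x',0+}$ for a point $x'$ of the apartment.

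Put $v=x'-y$. Let $R(v)\subset R$ be the sum of the weight spaces whose weight $\alpha$, possibly zero, satisfies $\langle\alpha,v\rangle\geq0$. The corresponding affine functions take the value $r$ at $y$, and values at least $r>0$ at $x'$. So $\xi$ is trivial on $R(v)$. For small $\epsilon>0$ the preimage of $R(v)$ in $G_{y,r}$ is $G_{y+\epsilon v,r}$, which equals $G_{y+\epsilon v,r'+}$ for some $r'$ with $0\leq r'<r$. Thus $X$ has nonzero coinvariants under this group, contradicting minimality.

Therefore $r=0$. By Claim~\ref{orbits}, $(X_i)_{G_{y,0+}}$ has a nonzero subquotient in common with a principal series of $L_y$. Every nonzero subquotient of a principal series has a nonzero Jacquet module with respect to a Borel subgroup \cite[Section~2]{BZ2}. Hence $(X_i)_{I^+}\neq0$.
\end{proof}

\begin{definition}
The character $\chi$ is \emph{generic} if, for every nonzero cocharacter $\mu$ of $T$, no positive power of $\chi(\mu(\varpi))$ lies in $q^\ZZ$.
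\end{definition}

All unramified characters outside a countable union of proper subvarieties are generic.

\begin{proposition}\label{irr}
If $\chi$ is generic, then $\cI(\chi)$ is irreducible.
\end{proposition}
\begin{proof}
First, the characters $\chi_w$ are pairwise distinct. Indeed, by genericity $\chi_w$ determines $\bar w$. Composing $w$ with the translation by $\mu$ changes $\sigma(w)$ by $-\sum_{\alpha>0}\langle\alpha,\mu\rangle\alpha$, which is nonzero if $\mu\neq0$. Consequently $\cI(\chi)_{I^+}=\prod_{w\in\tW}\chi_w$.

Let $U\neq0$ be a subrepresentation, and let $A\subset\tW$ be the set of $w$ such that $\chi_w$ occurs in $U_{I^+}$. By adjunction, $1\in A$. An element $\omega\in\tW$ stabilizing $C$ normalizes $I^+$ and carries $\chi_w$ to $\chi_{\omega w}$. So $\omega A=A$.

Let $s$ be a simple affine reflection, and choose $y$ in the interior of the corresponding wall of $C$. Then $L_y$ has semisimple rank one, and each $G_{y,0}$-orbit consists of two cells, indexed by $w$ and $sw$. The corresponding principal series in Claim~\ref{orbits} has Jacquet module with characters $\chi_w$ and $\chi_{sw}$. It is irreducible: reducibility in rank one requires the normalized inducing character, composed with the coroot, to be $|\cdot|_F^{\pm1}$ or of order at most two, and genericity excludes this.

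Present $U$ by $G_{y,0}$-subrepresentations $U_i\subset E_{l(i)}$. By the above, $\chi_w$ occurs in $(U_i)_{I^+}$ if and only if $\chi_{sw}$ does. Also $w\in A$ if and only if $\chi_w$ occurs in $(U_i)_{I^+}$ for all large $i$. Hence $sA=A$.

These elements generate $\tW$, so $A=\tW$. Then $U_{I^+}$ surjects onto every $(E_l)_{I^+}$, and $(\cI(\chi)/U)_{I^+}=0$. By Lemma~\ref{depth}, $U=\cI(\chi)$.
\end{proof}

\subsection{Subgroups which are not epimorphic}
\begin{lemma}\label{nec}
If $H$ is not epimorphic, then $\cI(\chi)$ is reducible on $H(K)$.
\end{lemma}
\begin{proof}
A nonconstant function on $G/H$ gives a finite-dimensional $G$-module $M$ over $F$ and a vector $v\in M\otimes O$ which is fixed by $H$ but not by $G$. Put
\[
Z=\{gI\in G(K)/I:\ g^{-1}v\in M\otimes O\}.
\]
This set is $H(K)$-stable, contains the base point, and is closed in each Schubert variety. It is not everything: some root subgroup moves $v$, and a nonconstant polynomial map $K\to M\otimes K$ is unbounded.

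Let $U_l\subset E_l$ consist of the sections vanishing on $Z$. Then $U=(U_l)$ is an $H(K)$-subrepresentation. It is proper, because evaluation at the base point kills it. It is nonzero, because evaluation at a fixed point outside $Z$ is nonzero on $U_l$ for all large $l$.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
Corollary~\ref{suff} gives (3)$\Rightarrow$(2), and Lemma~\ref{formal} gives (2)$\Rightarrow$(1).

If $H$ is not epimorphic, take a generic $\chi$. Then $\cI(\chi)$ is irreducible by Proposition~\ref{irr}, and reducible on $H(K)$ by Lemma~\ref{nec}. If $H(K)G(K)^+\neq G(K)$, then Claim~\ref{finite} provides a nontrivial smooth character of $G(K)$ whose restriction to $H(K)$ is trivial. This proves (1)$\Rightarrow$(3) and the remaining assertions. \qed

\subsection{Proof of Corollary~\ref{cor}}
Part (1) follows from Theorem~\ref{A}.

For (2), Theorem~\ref{A} and Lemma~\ref{formal} show that an isomorphism of the restrictions is an isomorphism $\Pi(\pi)\simeq\Pi(\pi')$. By \cite[Proposition~18.1]{BK}, $\Pi(\pi)$ determines the inducing group and the isomorphism class of $\pi$.

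For (3), take a generic $\chi$. By Proposition~\ref{irr} and part (1), $\cI(\chi)$ is special, and $\cI(\chi)_{I^+}\neq0$. On the other hand, for special $\pi$, \cite[Proposition~18.1]{BK} says that $\Pi(\pi)_{G(O)(1)}$ is zero if $\pi$ has positive depth, and is the cuspidal representation $\pi$ of $G(F)$ if $\pi$ has depth zero. Its Jacquet module $\Pi(\pi)_{I^+}$ is therefore zero. \qed

\medskip
The space $\cI(\chi)_{I^+}$ is an infinite product of lines, so $\cI(\chi)$ is not admissible in the sense of \cite[Definition~13.4]{BK}. The counterexample is therefore consistent with the converse theorems of \cite{BK}, which assume admissibility.

\section{Questions}\label{quest}
\begin{enumerate}
\item Theorem~\ref{A} has no hypothesis on $F$ or on the reductive group $G$, but we have proved Theorem~\ref{B} only under $(*)$. What is the criterion for nonsplit groups, and in the remaining cases of positive characteristic?
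\item By Theorem~\ref{A}, a representation of $P(K)$ extends to $G(K)$ in at most one way, and the representations that extend are closed under subquotients. Can they be characterized in terms of $P(K)$ alone?
\item If $H$ is not epimorphic, which irreducible representations of $G(K)$ nevertheless stay irreducible on $H(K)$?
\end{enumerate}

\end{document}
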